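\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Rmq}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\A}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}

\title{Steady Size Profiles Determine a General Kernel\\ in the Growth-Fragmentation Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The steady size distribution of a growing and dividing population has been used to recover the division rate when the fragmentation kernel is known, and to recover a self-similar kernel when the rates are power laws. We treat the case where the rate is an unknown measurable function and the kernel is an unknown measure depending on the size of the mother. We prove that both are determined by the steady profiles and growth exponents observed at infinitely many growth speeds, taken in an arbitrarily small range. Finitely many speeds do not suffice. The result is local in size, and it extends to the growth rate. It holds for every growth rate with lineage data and for exponential growth with population data. For population data and other growth rates, it holds under a condition on the smallest individuals. The proof rests on a completeness theorem for the family of steady profiles, and it yields a convergent convex reconstruction method.
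\end{abstract}

{\bf Keywords.} Growth-fragmentation equation; general fragmentation kernels; inverse problem; identifiability; completeness.

{\bf MSC Classification.} 35Q92, 35R30, 45Q05, 45D05.

\section*{Introduction}

The size density $n(t,x)$ of a population whose individuals grow and split in two is commonly described by the equation
\begin{equation}\label{Pt}
\partial_t n+c\,\partial_x(gn)+Bn=m\int_x^\infty B(y)\kappa(x,y)n(t,y)\ud y,\qquad (gn)(t,0)=0.
\end{equation}
An individual of size $y$ grows at rate $cg(y)$ and divides at rate $B(y)$, and the size of a daughter has law $\kappa(\cdot,y)$. We take $m=2$ when the whole population is observed, and $m=1$ when one daughter is chosen at random and followed, as in lineage experiments \cite{DH}. The long-time behavior is governed by the eigenvalue problem
\begin{equation}\label{P}
\left\{\begin{array}{l}
c\,(gN)'+(B+\lambda)N=m\displaystyle\int_x^\infty B(y)\kappa(x,y)N(y)\ud y,\\[2mm]
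(gN)(0)=0,\qquad N\ge0,\qquad \displaystyle\int_0^\infty N\ud x=1 .
\end{array}\right.
\end{equation}
Perthame and Zubelli \cite{PZ} proposed to calibrate the model from the pair $(\lambda,N)$, which can be measured without following individuals. Doumic and Tine \cite{DT} stated the question in its general form: what do such measurements say about the three coefficients $g$, $B$ and $\kappa$?

Most answers concern $B$, with $g$ and $\kappa$ known. Equal mitosis is treated in \cite{PZ,DPZ,DHRR}, general kernels in \cite{DT}, and self-similar kernels and their conjugates in \cite{BDE,AZ}. Less is known about $\kappa$. Doumic, Escobedo and Tournus \cite{DET1} proved that the self-similar profile of the pure fragmentation equation determines a power-law rate and a self-similar kernel. Hoang, Pham Ngoc, Rivoirard and Tran \cite{HPRT} estimate a self-similar kernel when $g$ and $B$ are constant. Both works turn the equation into a convolution. Time-dependent data are used in \cite{DET2} for self-similar kernels, and in the least-squares approach of \cite{BBM} for general ones. We know of no uniqueness theorem for a general kernel from steady data.

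One profile is a function of one variable, whereas $\kappa$ depends on two. A second variable is provided by the speed $c$. In polymerization it is set by the monomer concentration, and up to a change of time unit, varying $c$ is the same as varying the intensity of fragmentation. The direct problem for this family was studied by Calvez, Doumic and Gabriel \cite{CDG}. In this paper we show that the family $(\lambda_c,N_c)$ solves the inverse problem. Let $S$ be a set of speeds in a compact subinterval of $(0,\infty)$. Under Assumption (H) below, we obtain the following results.
\begin{itemize}
\item If $S$ is infinite, the data determine $B$ and $\kappa$, with no self-similarity or smoothness (Theorem \ref{th:main}). To recover them up to size $L$, it is enough to observe the profiles up to size $L$.
\item The same data determine $g$: up to the time unit when $m=1$, and under a restriction at small sizes when $m=2$ (Theorem \ref{th:g}).
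\item If $S$ is finite, $\kappa$ is in general not determined, even when $g$ and $B$ are known (Theorem \ref{th:finite}).
\end{itemize}

The central step is a completeness theorem for the functions $BN_c$ (Proposition \ref{prop:complete}). To a function orthogonal to all of them we associate a solution of the adjoint equation, which is holomorphic in $\mu=1/c$. Orthogonality bounds this solution for $\mu>0$. It is also bounded near the negative axis, where the transport is reversed and moves sizes in the same direction as fragmentation. The Phragm\'en--Lindel\"of principle then applies. This use of complex analysis is classical, and the idea that exponentially small errors give local uniqueness comes from the local Borg--Marchenko theorem \cite{Simon,Ben}. For smooth kernels, the completeness question is related to the similarity of Volterra operators to the integration operator \cite{Kal,MT}. No such similarity is used here.

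Section \ref{sec:direct} studies the dependence of the direct problem on $c$. Section \ref{sec:inverse} proves the uniqueness theorems. Section \ref{sec:rec} gives a reconstruction method for noisy data and shows that infinitely many speeds are needed.

\subsection*{Main notations and assumptions}

A triple $(g,B,\kappa)$ is called \emph{admissible} if it satisfies the following conditions, which are close to those of \cite{DG,DT}.
\begin{itemize}
\item[(A1)] $\kappa(\cdot,y)$ is a Borel family of probability measures on $(0,y)$, invariant under $x\mapsto y-x$, and $\kappa((0,x],y)\le C_\kappa(x/y)^\gamma$ for some $C_\kappa,\gamma>0$. Moreover $\int\kappa(Z,y)\ud y=0$ for every Lebesgue-null set $Z$, so that the right-hand side of \eqref{P} is a function.
\item[(A2)] $g>0$ and $B\ge0$ are measurable, and $g$, $1/g$, $B$ are locally bounded on $(0,\infty)$. For some $b\ge0$, $B=0$ on $(0,b]$ and $1/B$ is locally bounded on $(b,\infty)$.
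\item[(A3)] $x^\gamma/g$ and $B/g$ are integrable near $0$. As $x\to\infty$, $xB/g\to\infty$ and $\liminf x^2B>0$.
\end{itemize}
Atoms are allowed, so equal mitosis is included. Fix $\eps_\kappa>0$ with $C_\kappa\eps_\kappa^\gamma\le1/4$. By symmetry,
\begin{equation}\label{D}
\kappa((0,y/2],y)\ge\frac12,\qquad \kappa([\eps_\kappa y,y/2],y)\ge\frac14,\qquad D:=\sup_y\int\frac{z^2}{y^2}\,\kappa(\mathrm dz,y)<\frac12 .
\end{equation}

We say that \emph{Assumption (H)} holds in each of the following cases, where $X_0>b$ may be arbitrarily close to $b$.
\begin{itemize}
\item[(H1)] $m=1$.
\item[(H2)] $m=2$, and $g(x)=g_1x$ on $(0,X_0)$.
\item[(H3)] $m=2$, $b>0$, there is $\eps_1>0$ such that $\kappa([\eps_1y,(1-\eps_1)y],y)=1$ for all $y>b$, and $y\mapsto\kappa(\cdot,y)$ is Lipschitz on $(b,X_0)$ for the Wasserstein distance $W_1$.
\item[(H4)] $m=2$, $b=0$, and $g$ and $B$ are affine on $(0,X_0)$.
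\item[(H5)] $m=2$, $b=0$, and on $(0,X_0)$ one has $g=g_0x^\nu$, $B=B_0x^\zeta$ with $\zeta\ge0$, and $\kappa$ is self-similar.
\end{itemize}
Cases (H1) and (H2) put no restriction on $B$ or $\kappa$. Case (H3) is the usual setting of cell division and puts no further restriction on $g$ or $B$. Cases (H4) and (H5) contain the standard polymer models and leave all three coefficients free beyond $X_0$.

A solution of \eqref{P} is a pair $(\lambda,N)$ with $\lambda$ real, $gN$ locally absolutely continuous and $\int(1+x^2)BN<\infty$. We write
\[
\mu=\frac1c,\qquad a=a(\mu)=\frac\lambda c,\qquad u=gN,\qquad \beta=\frac Bg,\qquad H=\mu\beta u=\mu BN,
\]
\[
P\psi(y)=\int\psi(z)\kappa(\mathrm dz,y),\qquad E(z,x)=\exp\Big(-\int_z^x\big(\mu\beta+\tfrac ag\big)\Big),\qquad \Theta(X)=\int_X^\infty\big(\mu\beta+\tfrac ag\big)u .
\]
The adjoint operator is
\[
\A_{\mu,a}\psi=\psi'-\mu\beta(\psi-mP\psi)-\frac ag\,\psi .
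\]
The symbol $O(\cdot)$ refers to $\mu\to+\infty$ unless stated otherwise. The positive constants $C$ and $\delta$ do not depend on $\mu$ and may change from line to line.

\section{The direct problem and its dependence on the speed}\label{sec:direct}

Integration of \eqref{P} gives $a=(m-1)\int H$. Hence $a=0$ if $m=1$ and $a>0$ if $m=2$. More generally, let $\psi$ be Lipschitz on $[x,X]$, and extend it by zero outside when computing $P\psi$. Integration by parts gives
\begin{equation}\label{green}
\psi(X)u(X)-\psi(x)u(x)=\int_x^X(\A_{\mu,a}\psi)\,u+m\int_X^\infty H\,P\psi .
\end{equation}
We may take $x=0$ if $\psi$ is bounded and $\psi'u$ is integrable near $0$. We may take $X=\infty$ if $0\le\psi\le Cy^2$ and $|\psi'|\le Cy$ at infinity. The boundary term then vanishes, because $\int^\infty yu<\infty$ by (A3).

Existence and uniqueness for $m=2$ are due to Doumic and Gabriel \cite{DG}, under slightly different assumptions. We give a proof that also provides analyticity in $c$.

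\begin{theor}\label{th:direct}
Let $(g,B,\kappa)$ be admissible. For each $c>0$, Problem \eqref{P} has a unique solution $(\lambda_c,N_c)$. The set where $u_c=gN_c$ is positive is an interval $(x_*,\infty)$, with $x_*\le b/2$ independent of $c$. The functions $c\mapsto\lambda_c$ and $c\mapsto u_c(x)/u_c(x')$, for $x>0$ and $x'>x_*$, are real-analytic on $(0,\infty)$.
\end{theor}

\begin{proof}
\emph{Step 1: a fixed point problem.} On $\mathcal X=L^1((b,\infty),(1+x^2)\mathrm dx)$, consider $\mu$ and $a$ as free parameters and set
\begin{equation}\label{U}
UH(x)=m\int_b^\infty H(y)\int_{(0,x)}E(z,x)\kappa(\mathrm dz,y)\ud y,\qquad T=\mu\beta U .
\end{equation}
By variation of constants, a solution of \eqref{P} satisfies $u=UH$ and $H=TH$.

Conversely, let $H\ge0$ be a nonzero fixed point. Then $u=UH$ solves the differential equation and $u(0)=0$. If $a>0$, integration shows that $u/g\in L^1$. If $m=1$ and $a=0$, integration gives
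\begin{equation}\label{flux}
u(x)=\int_x^\infty H(y)\,\kappa((0,x],y)\ud y .
\end{equation}
Thus $v=u/x^\gamma$ satisfies $v(x)\le C_\kappa\mu\int_x^\infty\beta v$, and it is bounded near $0$ by Gronwall's lemma. By (A3), $u/g$ is integrable near $0$. It equals $H/(\mu B)$ at infinity, so it is integrable there too. In both cases $H$ gives a solution of \eqref{P} after normalization.

For such a fixed point, $u(x')\ge E(x,x')u(x)$ when $x'>x$, so $\{u>0\}=(x_*,\infty)$. If $x_*>b/2$, mothers of size in $(\max(b,x_*),2x_*)$ produce daughters smaller than $x_*$ by \eqref{D}, which is impossible. Hence $x_*\le b/2$ and $H>0$ on $(b,\infty)$. It follows that $x_*=\inf\{x:\int_b^\infty\kappa((0,x),y)\ud y>0\}$.

\emph{Step 2: quasi-compactness.} Let $\mu>0$, $a\ge0$ and $e_z(x)=\mu\beta(x)E(z,x)\one_{x>z}$, so that $TH=m\iint e_z\,\kappa(\mathrm dz,y)H(y)\ud y$. Since $x\beta\to\infty$, for each $\eta>0$ we have
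\[
\|e_z\|_{\mathcal X}\le1+z^2+\int_z^\infty2x\,e^{-\mu\int_z^x\beta}\ud x\le(1+\eta)z^2+C_\eta .
\]
As $mD<1$, the operator $H\mapsto T(H\one_{y>Y})$ has norm at most some $\varrho_0<1$ for $Y$ large, uniformly in $a$. By dominated convergence, $z\mapsto e_z\in\mathcal X$ extends continuously to $[0,Y]$. Hence $H\mapsto T(H\one_{y\le Y})$ is compact, and the essential spectral radius of $T$ is at most $\varrho_0$.

The same bounds show that $T$ and the functionals $H\mapsto UH(x)$ are holomorphic in $(\mu,a)$ for $\Re\mu>0$, $\Re a>0$, and in $\mu$ for $a=0$. Let $\varrho$ denote the spectral radius of $T$. We use the Krein--Rutman theorem in the following form \cite{Nus}: if $\varrho$ exceeds the essential spectral radius, then $T$ and $T^*$ have nonnegative eigenvectors for $\varrho$.

\emph{Step 3: existence.} If $m=1$ and $a=0$, then $T^*1=1$. By the Fredholm alternative $T$ has a fixed point $H\ne0$. Since $|H|\le T|H|$ and both sides have the same integral, $|H|$ is a fixed point.

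Let $m=2$. Then $\varrho$ is nonincreasing in $a$, and $\max(\varrho,\varrho_0)$ is continuous in $a>0$. By Dini's theorem $\sup_{z\le Y}\|e_z\|\to0$ as $a\to\infty$, so $\varrho<1$ for large $a$. For $\omega=\one_{(y_1,y_2)}$ and $y\in(y_1,y_2)$, keeping only daughters in $[\eps y,(1-\eps)y]$ gives
\[
T^*\omega(y)\ge2(1-2C_\kappa\eps^\gamma)\,e^{-a\int_{\eps y_1}^{y_2}1/g}\Big(e^{-\mu\int_0^{y_1}\beta}-e^{-\mu\int_{(1-\eps)y_2}^{y_2}\beta}\Big).
\]
Choose $\eps$ small, then $y_1>b$ close to $b$ and $y_2$ large, then $a$ small. We get $T^*\omega\ge\frac32\omega$, so $\varrho>1$. Therefore $\varrho=1$ for some $a>0$.

\emph{Step 4: simplicity and analyticity.} Suppose that $T$ has a fixed point $H>0$. Take $\omega\ge0$, $\omega\neq0$, with $T^*\omega=\varrho\omega$. Pairing with $H$ gives $\varrho=1$. Put
\begin{equation}\label{phi}
\phi(z)=\int e_z\,\omega\ud x,\qquad\text{so that}\qquad \omega=mP\phi,\qquad \A_{\mu,a}\phi=0,\qquad \phi\le C(1+z^2).
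\end{equation}
If $s=\sup\operatorname{supp}\omega$, then $\phi>0$ on $(0,s)$, and $\omega>0$ on $(b,2s)$ by \eqref{D}. Hence $s=\infty$, and $\phi$ and $\omega$ are positive.

If $TG=G$ with $G$ real, pairing $|G|\le T|G|$ with $\omega$ shows that $G^+$ and $G^-$ are fixed points. By Step 1, one of them vanishes. Applied to $G-tH$ with $\langle\omega,G-tH\rangle=0$, this shows that the eigenspace is spanned by $H$. Since $\langle\omega,H\rangle>0$, the eigenvalue $1$ is algebraically simple.

This eigenvalue and its eigenvector therefore continue holomorphically to nearby parameters \cite{Kato}. For real parameters the continued eigenvalue is $\varrho$, because $\varrho$ belongs to the spectrum and is upper semicontinuous. For $m=1$ it stays equal to $1$. For $m=2$ we have $\partial_a\varrho=\langle\omega,(\partial_aT)H\rangle/\langle\omega,H\rangle<0$. Thus the root $a(\mu)$ of $\varrho=1$ is unique, and it is analytic by the implicit function theorem. The formula $u=UH$ gives the analyticity of the ratios.
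\end{proof}

Analyticity allows us to work at small speeds, even if they are not observed. In that regime the profiles decay quickly beyond $b$.

\begin{lem}\label{lem:decay}
There are $\eps_0,K>0$, depending only on $\kappa$, with the following property. Let $x_0\ge b$, $0<x_0<x_1\le(1+\eps_0)x_0$ and $X>x_1$. Then for some $\delta>0$, all large $\mu$ and all $x\in[x_0,x_1]$,
\begin{equation}\label{decay}
u(x)\le\Theta(x)\le Ku(x),\qquad \Theta(X)\le Ke^{-\delta\mu}u(x).
\end{equation}
In particular, for any $X>b$, \eqref{decay} holds uniformly for $x$ in a compact subset of $(b,X)$.
\end{lem}

\begin{proof}
The first inequality is \eqref{green} with $\psi=1$ on $(x,\infty)$. For the others, choose $\eps_0$ so that $d=1-2D(1+\eps_0)^2>0$. Set $\eta=\frac d4\inf_{[x_1,x_1+1]}\beta$ and
\[
w(y)=\max(y,x_1)^2\exp\big(\eta\mu\min((y-x_1)_+,1)\big)\one_{y\ge x}.
\]
For $z<y$ we have $w(z)\le(1+\eps_0)^2(z/y)^2w(y)$, hence $mPw\le(1-d)w$. On $(x,x_1)$ we have $w'=0$. On $(x_1,\infty)$, where $y\beta(y)$ is bounded below, we have for large $\mu$
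\[
w'/w=2/y+\eta\mu\one_{y<x_1+1}\le d\mu\beta/2 .
\]
Formula \eqref{green} now gives $\int_x^\infty(\frac d2\mu\beta+\frac ag)wu\le x_1^2u(x)$. This proves \eqref{decay} with $K=2/d$ and $\delta=\eta\min(X-x_1,1)$.
\end{proof}

The exponent $a(\mu)$ need not extend holomorphically far from the real axis. Assumption (H) ensures that it is exponentially close to a function that does.

\begin{prop}\label{prop:a}
Under Assumption (H), there are $r,\delta_0>0$ and a function $\alpha$ such that
\begin{equation}\label{alpha}
a(\mu)=\alpha(\mu)+O(e^{-\delta_0\mu}),
\end{equation}
with the following properties.
\begin{itemize}
\item[(a)] Under (H1) or (H2), $\alpha$ is constant.
\item[(b)] Under (H3), $\alpha$ is holomorphic and bounded on $\{\Re\mu\ge r\}$.
\item[(c)] Under (H4) or (H5), $\alpha$ is holomorphic on $\Sigma=\{|\mu|\ge r,\ |\arg\mu|\le3\pi/4\}$, and $|\alpha(\mu)-\alpha_1\mu|\le C|\mu|^\theta$ on $\Sigma$ for some $\alpha_1\ge0$ and $0\le\theta<1$.
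\end{itemize}
In particular, $a(\mu)=O(1)$ if $b>0$.
\end{prop}

\begin{proof}
Under (H1), $a=0$. For (H2), (H4) and (H5) we use a common argument. Fix $X\in(b,X_0)$. Suppose that $\phi_\mu\ge0$ solves $\A_{\mu,\alpha}\phi_\mu=0$ on $(0,X)$, that $\phi_\mu\le\mu^C$ there, and that $\phi_\mu\ge\mu^{-C}$ on a fixed compact interval of $(b,X)$. Then \eqref{green} gives
\[
|\alpha-a|\int_0^X\phi_\mu N\le3\mu^C\Theta(X),
\]
and \eqref{alpha} follows from Lemma \ref{lem:decay}. The functions $\phi_\mu$ below come from the known explicit solutions and scaling laws, see \cite{DG,CDG}.

\emph{Case (H2).} Take $\phi_\mu=x$ and $\alpha=g_1$.

\emph{Case (H4).} Write $g=g_0+g_1x$ and $B=B_0+B_1x$. We may assume $g_0>0$, since otherwise (H2) holds. The function $\phi_\mu=1+px$ is a solution if
\[
(\alpha-\mu B_0)(\alpha-g_1)=\mu B_1g_0,\qquad p=(\alpha-\mu B_0)/g_0 .
\]
Take the larger root. If $B_0>0$, it is holomorphic for large $|\mu|$, $\alpha-\mu B_0$ is bounded, and $p\to B_1/B_0$. Then $\phi_\mu\ge1/2$ if $X$ is small. If $B_0=0$, then $B_1>0$, $p>0$, and $\alpha=g_1/2+(g_1^2/4+\mu B_1g_0)^{1/2}$.

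\emph{Case (H5).} Put $\sigma=1+\zeta-\nu>0$. The extension of the power laws and of the self-similar kernel to $(0,\infty)$ is admissible. Let $\bar a$ and $\phi$ be its exponent and its function \eqref{phi} at $\mu=1$. By scaling, we may take
\[
\phi_\mu(x)=\phi(\mu^{1/\sigma}x),\qquad\alpha=\bar a\,\mu^{(1-\nu)/\sigma},
\]
where $(1-\nu)/\sigma\le1$. It remains to bound $\phi$ from below. As $B\ge B_0$ on $[1,\infty)$, the integral $\int_z^{3z/2}e_z$ is bounded below for large $z$. By \eqref{D} and \eqref{phi}, $\phi(z)\ge C^{-1}\inf_{[\eps_\kappa z,3z/4]}\phi$ for large $z$. Iteration gives $\phi(z)\ge z^{-C}$ for large $z$.

\emph{Case (H3).} Choose $X\in(b,X_0)$ with $(1-\eps_1)X<b$, so that mothers smaller than $X$ have daughters smaller than $b$. Put $\Phi(x)=\int_0^x\beta$, $\tau(x)=\int_b^x1/g$ and
\[
q(y,\alpha)=2\int e^{-\alpha(\tau(y)-\tau(z))}\kappa(\mathrm dz,y),\qquad b\le y\le X,
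\]
where $\kappa(\cdot,b)$ denotes the limit from the right. The function $q$ is entire in $\alpha$, and Lipschitz in $y$ locally uniformly in $\alpha$. In the integral, $\tau(z)\le-t_0$ for some $t_0>0$. For $b<x<X$, \eqref{U} gives
\[
u(x)=Ae^{-\mu\Phi(x)-a\tau(x)}+v(x),\qquad0\le v\le2\Theta(X),\qquad A=\int_b^X\mu\beta u\,e^{a\tau}q(y,a)\ud y .
\]
Lemma \ref{lem:decay}, applied at one point of $(b,X)$, yields $\Theta(X)=O(e^{-\delta\mu}A)$. Insert the expression of $u$ into that of $A$, use $e^{a\tau}q\le2$, and divide by $A$. We obtain $G(\mu,a(\mu))=1+O(e^{-\delta\mu})$, where
\[
G(\mu,\alpha)=\int_b^X\mu\beta e^{-\mu\Phi}q\ud y+e^{-\mu\Phi(X)}q(X,\alpha)=q(b,\alpha)+\int_b^Xe^{-\mu\Phi}\partial_yq\ud y .
\]
The first expression gives $G(\mu,a)\le2e^{-at_0}$, so $a$ is bounded. The second shows that $G(\mu,\cdot)\to q(b,\cdot)$ locally uniformly as $\Re\mu\to\infty$, uniformly in $\operatorname{Im}\mu$.

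The equation $q(b,\alpha)=1$ has a unique real root $a_\infty$, which is simple. Thus $a(\mu)\to a_\infty$. By Rouch\'e's theorem, for $\Re\mu\ge r$ with $r$ large, $G(\mu,\cdot)=1$ has a unique root $\alpha(\mu)$ in a small fixed disc around $a_\infty$. This root is holomorphic in $\mu$. On the disc, $\partial_\alpha G$ is close to $\partial_\alpha q(b,a_\infty)\ne0$, so $|a-\alpha(\mu)|\le C|G(\mu,a)-1|$. This proves \eqref{alpha}.
\end{proof}

\section{The inverse problem and its uniqueness}\label{sec:inverse}

We now compare two admissible triples, with the same $m$, and mark the objects attached to the second one with a tilde. In this section, $S$ is any set of speeds with an accumulation point in $(0,\infty)$. Assumption (H) is imposed on the first triple only.

\subsection{Division rate and kernel}

\begin{theor}\label{th:main}
Let $(g,B,\kappa)$ and $(g,\tilde B,\tilde\kappa)$ be admissible, and let the first triple satisfy (H). Let $I=(\ell,L)$, with $0\le\ell<L\le\infty$ and $L>\max(b,\tilde b)$. Suppose that for every $c\in S$,
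\[
\lambda_c=\tilde\lambda_c\qquad\text{and}\qquad N_c,\ \tilde N_c\ \text{ are proportional on }I .
\]
Then $B=\tilde B$ almost everywhere on $I$. For almost every $y\in I$ with $y>b$, the measures $\kappa(\cdot,y)$ and $\tilde\kappa(\cdot,y)$ agree on $(\ell,y)$, and they are equal if $y>2\ell$.

In particular, the family $(\lambda_c,N_c)_{c\in S}$ determines $B$, and it determines $\kappa(\cdot,y)$ for almost every size $y$ at which division occurs.
\end{theor}

\begin{Rmq}
If $m=2$ and whole profiles are observed, the speeds need not be known in advance. As noted in \cite{DT}, they are given by $c=\lambda\int xN/\int gN$.
\end{Rmq}

The theorem rests on the following completeness property, which tolerates an error of the size of the tail.

\begin{prop}\label{prop:complete}
Let $(g,B,\kappa)$ be admissible and satisfy (H). Let $b\le x_0<X<\infty$ with $x_0>0$, and let $h\in L^\infty(x_0,X)$. If
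\begin{equation}\label{orth}
\int_{x_0}^Xh\,H\ud x=O(\Theta(X))\qquad\text{as }\mu\to+\infty,
\end{equation}
then $h=0$ almost everywhere.
\end{prop}

\begin{proof}
Suppose that $h\neq0$, and replace $x_0$ by the infimum of the essential support of $h$. It suffices to show that $h=0$ on $J=[x_0,x_1]$ for some $x_1>x_0$. We write $|J|=x_1-x_0$ and $\|\cdot\|$ for the norm of $L^\infty(J)$. By symmetry of $\kappa$,
\begin{equation}\label{epsJ}
\kappa((x_0,y),y)\le\eps_J:=C_\kappa(2|J|/x_0)^\gamma\qquad\text{for }x_0<y\le x_0+2|J| .
\end{equation}
We take $J$ so short that Lemma \ref{lem:decay} applies, $\eps_J\le1/24$ and $K\eps_J\le1/8$. We shall shorten it again finitely many times.

For $(\mu,\alpha)\in\mathbb C^2$ and $f\in L^\infty(J)$, let $R(\mu,\alpha)f$ be the Lipschitz solution $\varphi$ of
\[
\A_{\mu,\alpha}\varphi=f\ \text{ on }J,\qquad\varphi=0\ \text{ on }(0,x_0].
\]
This is a Volterra equation. Picard iteration shows that its solution is unique and entire in $(\mu,\alpha)$, and that
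\begin{gather}
\|R(\mu,\alpha)f\|\le|J|\,e^{C(|\mu|+|\alpha|)|J|}\|f\|,\label{picard}\\
R(\mu,\alpha)f-R(\mu,\alpha')f=(\alpha-\alpha')\,R(\mu,\alpha)\big[g^{-1}R(\mu,\alpha')f\big].\label{resolvent}
\end{gather}
The constant $C$ does not grow when $J$ shrinks. With $\alpha(\mu)$ from Proposition \ref{prop:a}, put
\[
\varphi_\mu=R(\mu,\alpha(\mu))(\beta h).
\]
This function of $\mu$ is holomorphic and of exponential type on the domain of $\alpha$. We use the Phragm\'en--Lindel\"of principle in this form: a holomorphic function of exponential type in a sector of opening less than $\pi$, possibly truncated near its vertex, is bounded if it is bounded on the boundary.

\emph{Step 1: the positive axis.} Let $\mu$ be large and $\varphi=R(\mu,a(\mu))(\beta h)$. For $x\in J$, formula \eqref{green} on $(x_0,x)$ reads
\[
\varphi(x)u(x)=\frac1\mu\int_{x_0}^xhH+m\int_x^\infty H\,P\big(\varphi\one_{(x_0,x)}\big).
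\]
By \eqref{orth} and \eqref{decay}, $|\int_{x_0}^xhH|\le C\Theta(x)\le CKu(x)$. Split the last integral at $x_0+2|J|$. By \eqref{epsJ} and \eqref{decay}, the last term has modulus at most
\[
2K(\eps_J+e^{-\delta\mu})\|\varphi\|\,u(x)\le\tfrac12\|\varphi\|\,u(x).
\]
Dividing by $u(x)>0$ gives $\|\varphi\|=O(1/\mu)$. By \eqref{alpha}, \eqref{picard} and \eqref{resolvent}, we have $\|\varphi_\mu-\varphi\|=O(e^{(C|J|-\delta_0)\mu}\|\varphi\|)$. Here $C$ and $\delta_0$ do not depend on $J$. Hence, for $J$ short,
\begin{equation}\label{real}
\|\varphi_\mu\|=O(1/\mu)\qquad\text{as }\mu\to+\infty .
\end{equation}

\emph{Step 2: a sector around the negative axis.} Suppose that $\mu\ne0$ and $\alpha$ satisfy
\begin{equation}\label{dissip}
\Re\int_y^x\Big(\mu\beta+\frac\alpha g\Big)\le1-\frac{|\mu|}2\int_y^x\beta\qquad(x_0\le y\le x\le x_1).
\end{equation}
The function $\varphi=R(\mu,\alpha)f$ solves
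\begin{equation}\label{duhamel}
\varphi(x)=\int_{x_0}^x\exp\Big(\int_y^x\big(\mu\beta+\tfrac\alpha g\big)\Big)\big(f-m\mu\beta P\varphi\big)(y)\ud y .
\end{equation}
Since $|P\varphi|\le\eps_J\|\varphi\|$ on $J$, the term containing $P\varphi$ is at most $12\eps_J\|\varphi\|\le\frac12\|\varphi\|$. Therefore
\begin{equation}\label{left}
\|R(\mu,\alpha)f\|\le\min\Big(6|J|\,\|f\|,\ \frac{12}{|\mu|}\,\|f/\beta\|\Big).
\end{equation}
Let $\Sigma'=\{|\arg\mu|\ge3\pi/4\}$, on which $\Re\mu\le-|\mu|/\sqrt2$. Condition \eqref{dissip} holds on $\Sigma'$ for a constant $\alpha$ if $J$ is short. It also holds on $\Sigma'$ for $\alpha=\alpha_1\mu$ with $\alpha_1\ge0$.

We now treat the three cases of Proposition \ref{prop:a}.

\emph{Step 3: case (a).} The function $\mu\varphi_\mu$ is entire and of exponential type. It is bounded on $\Sigma'$ by \eqref{left}, and on the positive axis by \eqref{real}. The two remaining sectors have opening $3\pi/4$, so it is bounded on $\mathbb C$. It is thus constant, and it vanishes at $\mu=0$. Hence $\varphi_\mu=0$, and $\beta h=0$ on $J$.

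\emph{Step 4: case (b).} Take $J$ with $(1-\eps_1)x_1<x_0$, so that $P\varphi=0$ on $J$. Use the variable $t=\int_{x_0}^y\beta\in[0,t_1]$, and regard $h$ and $\tau=\int_{x_0}^y1/g$ as functions of $t$. By \eqref{duhamel},
\[
\varphi_\mu(x_1)=e^{\mu t_1+\alpha(\mu)\tau(t_1)}\Lambda(\mu),\qquad\Lambda(\mu)=\int_0^{t_1}h(t)e^{-\mu t-\alpha(\mu)\tau(t)}\ud t=\sum_{n\ge0}\frac{(-\alpha(\mu))^n}{n!}\,\widehat{\tau^nh}(\mu).
\]
The hat denotes the Laplace transform of a function extended by zero beyond $t_1$. In the Hardy space $\mathcal H^2$ of $\{\Re\mu>r\}$, Plancherel's theorem gives, for $J$ short,
\[
\|\Lambda-\hat h\|_{\mathcal H^2}\le\big(e^{\tau(t_1)\sup|\alpha|}-1\big)\|\hat h\|_{\mathcal H^2}\le\tfrac12\|\hat h\|_{\mathcal H^2}.
\]
The function $e^{\mu t_1}\Lambda$ is bounded on the line $\Re\mu=r$, and on $[r,\infty)$ by \eqref{real}. By Phragm\'en--Lindel\"of in the two quadrants, it is bounded in the half-plane. Its boundary values are in $L^2$, so it belongs to $\mathcal H^2$. By the Paley--Wiener theorem, $\Lambda$ is the Laplace transform of a function that vanishes on $(0,t_1)$. Hence $\Lambda$ is orthogonal to $\hat h$, and $\|\hat h\|_{\mathcal H^2}\le\|\Lambda-\hat h\|_{\mathcal H^2}$. This forces $h=0$ on $J$.

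\emph{Step 5: case (c).} Here $b=0<x_0$, so $\beta$ is bounded below near $x_0$. After enlarging $r$, independently of $J$, condition \eqref{dissip} holds for $\alpha=\alpha(\mu)$ on the two rays of $\Gamma=\partial\Sigma$. By \eqref{real}, \eqref{left} and Phragm\'en--Lindel\"of, $\mu\varphi_\mu$ is bounded on $\Sigma$.

Consider also $\varphi^0_\mu=R(\mu,\alpha_1\mu)(\beta h)$. This function is entire, and $\mu\varphi^0_\mu$ is bounded outside $\Sigma$ by \eqref{left}. Orient $\Gamma$ as the boundary of $\mathbb C\setminus\Sigma$. Apply Cauchy's formula to $\varphi^0_\mu$ outside $\Sigma$, and Cauchy's theorem to $\varphi_\mu$ inside. For $s>0$ we obtain
\[
\varphi^0_{-s}=\frac1{2\pi i}\int_\Gamma\frac{\varphi^0_\mu-\varphi_\mu}{\mu+s}\ud\mu .
\]
On $\Gamma$ we have $|\mu+s|\ge s/\sqrt2$. Using \eqref{resolvent}, with \eqref{left} on the rays and \eqref{picard} on the arc, we also have
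\[
\|\varphi^0_\mu-\varphi_\mu\|\le C|\mu|^\theta\min(|J|,|\mu|^{-1})^2\,\|h\| ,
\]
with $C$ independent of $J$. Integration along $\Gamma$ gives
\[
s\|\varphi^0_{-s}\|\le C|J|^{1-\theta}\|h\|\qquad\text{for all }s>0 .
\]
The equation satisfied by $\varphi^0_{-s}$ is
\[
\beta h-(\varphi^0_{-s})'=s\beta(\varphi^0_{-s}-mP\varphi^0_{-s})+\frac{\alpha_1s}g\,\varphi^0_{-s}.
\]
Its right-hand side is bounded by $C|J|^{1-\theta}\|h\|$. As $s\to\infty$, $\varphi^0_{-s}$ tends to $0$ uniformly, so its derivative tends to $0$ in distributions. We conclude that $\|h\|\le C|J|^{1-\theta}\|h\|$, with $C$ independent of $J$. Hence $h=0$ on $J$ if $J$ is short.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Theorem \ref{th:direct}, the hypothesis extends from $S$ to all $c>0$. For each $c$, multiply $\tilde u$ by a constant so that $\tilde u=u$ on $I$. This affects neither \eqref{green} nor \eqref{decay}.

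We first check that $\tilde B=0$ on $I\cap(0,b]$. Otherwise $\max(\ell,\tilde b)<b$, and we can fix $x<x'$ between these two numbers. Lemma \ref{lem:decay} for the second triple gives $u(x')\le Ce^{-\delta\mu}u(x)$, with $u(x)>0$. But $u(x')\ge E(x,x')u(x)\ge u(x)/C$, because $\beta=0$ on $(x,x')$ and $a=O(1)$. This is a contradiction.

For $\psi\in C^1_c(I)$, set
\[
f_\psi=\beta(\psi-mP\psi)-\tilde\beta(\psi-m\tilde P\psi).
\]
This function vanishes to the left of $\operatorname{supp}\psi$. Let $X\in I$ lie to the right of $b$, $\tilde b$ and $\operatorname{supp}\psi$. By Lemma \ref{lem:decay},
\[
\tilde\Theta(X)=O(\tilde u(X))=O(u(X))=O(\Theta(X)).
\]
Subtracting the two identities \eqref{green} on $(0,X)$, we find
\begin{equation}\label{diff}
\mu\int_0^Xf_\psi\,u=O(\Theta(X)).
\end{equation}

Suppose first that $\psi$ is supported in $I_b=I\cap(b,\infty)$. Then $h=f_\psi/\beta$ is bounded on $(\min\operatorname{supp}\psi,X)$, and \eqref{diff} is \eqref{orth}. By Proposition \ref{prop:complete}, and since $X$ can approach $L$, $f_\psi=0$ almost everywhere on $I$. Let $\psi$ run through a countable dense family. For almost every $y\in I_b$ we obtain
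\[
\beta(y)\big(\delta_y-m\kappa(\cdot,y)\big)=\tilde\beta(y)\big(\delta_y-m\tilde\kappa(\cdot,y)\big)\qquad\text{as measures on }I_b .
\]
The kernels have no atom at $y$, so $\beta(y)=\tilde\beta(y)$. Thus $B=\tilde B$ on $I$.

For a general $\psi\in C_c^1(I)$, we now have $f_\psi=\beta h$ on $(0,L)$, with the bounded function $h=m(\tilde P-P)\psi$. Proposition \ref{prop:complete}, with $x_0=\max(b,\min\operatorname{supp}\psi)$, gives $P\psi=\tilde P\psi$ almost everywhere on $I_b$. Hence $\kappa(\cdot,y)$ and $\tilde\kappa(\cdot,y)$ agree on $(\ell,y)$ for almost every $y\in I_b$. By symmetry they also agree on $(0,y-\ell)$. These two intervals cover $(0,y)$ when $y>2\ell$.
\end{proof}

\subsection{Growth rate}

No individual is smaller than $x_*$, so the profiles carry no information on $g$ there. When $m=1$ we have $\lambda=0$, and the time unit cannot be recovered either. For $m=1$ these are the only obstructions.

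\begin{theor}\label{th:g}
Let $(g,B,\kappa)$ and $(\tilde g,\tilde B,\tilde\kappa)$ be admissible, and let the first triple satisfy (H). Suppose that $(\lambda_c,N_c)=(\tilde\lambda_c,\tilde N_c)$ for all $c\in S$.
\begin{itemize}
\item[i)] If $m=1$, there is a constant $M>0$ such that $\tilde g=Mg$ on $(x_*,\infty)$, $\tilde B=MB$, and $\tilde\kappa(\cdot,y)=\kappa(\cdot,y)$ for $y>b$, almost everywhere.
\item[ii)] Let $m=2$. Suppose that on some interval $(0,X_1)$ with $X_1>b$, the difference $g-\tilde g$ is zero, or positive, or negative. Then $\tilde g=g$, $\tilde B=B$, and $\tilde\kappa(\cdot,y)=\kappa(\cdot,y)$ for $y>b$, almost everywhere.
\end{itemize}
\end{theor}

The condition in ii) holds if both growth rates are linear on some $(0,X_1)$ with $X_1>b$. If $b=0$, it also holds when each of them is affine or a power law near $0$.

\begin{proof}
The two triples have the same $x_*$. The ratio $\chi=\tilde g/g$ equals $\tilde u_c/u_c$ for $c\in S$, so it has a positive continuous version on $(x_*,\infty)$. By Theorem \ref{th:direct}, we have $a=\tilde a$ and $\tilde u=\chi u$ for all $c>0$, after multiplying $\tilde u$ by a constant. As before, $\tilde\Theta(X)=O(\Theta(X))$ for $X>\max(b,\tilde b)$.

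i) Both triples satisfy (H1), so we may assume $b\le\tilde b$. Write $F(x,y)=\kappa((0,x],y)$. For fixed $x>x_*$ and large $X$, \eqref{flux} gives
\[
\mu\int_x^X\big(\chi(x)B(y)F(x,y)-\tilde B(y)\tilde F(x,y)\big)N(y)\ud y=O(\Theta(X)).
\]
If $x>b$, Proposition \ref{prop:complete} shows that the bracket vanishes for almost every $y>x$. Letting $x\uparrow y$ through rational values gives $\tilde B=\chi B$, and so $\tilde b=b$.

The bracket divided by $B(y)$ is now bounded on $(\max(x,b),X)$ for every $x>x_*$. A second application of the proposition gives
\begin{equation}\label{gauge}
\chi(y)\tilde F(x,y)=\chi(x)F(x,y)
\end{equation}
for almost every $y>b$ and all $x\in(x_*,y)$. For $x<x_*$, both $F$ and $\tilde F$ vanish, so \eqref{gauge} holds with $\chi(x):=0$. By symmetry, $F(x,y)+F(y-x,y)=1$ except for countably many $x$, and the same is true of $\tilde F$. Adding \eqref{gauge} at $x$ and at $y-x$, we get
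\begin{equation}\label{mean}
\chi(y)=F(x,y)\chi(x)+(1-F(x,y))\chi(y-x)
\end{equation}
for almost every $(x,y)$ with $0<x<y$ and $y>b$.

Letting $x\to y/2$ gives $\chi(y)=\chi(y/2)$ for all $y>b$. Hence $\chi$ attains its maximum $M$ over $(b/2,\infty)$ at some $y_0>b$, and at all the points $2^ny_0$. For $y/2<x<y-b/2$, \eqref{mean} and \eqref{D} give
\[
M-\chi(y)\ge\tfrac12(M-\chi(x)),
\]
and by continuity this holds for all such $(x,y)$. Take $y=2^ny_0$ and rescale by $2^{-n}$. We find $\chi=M$ on $(y_0/2,y_0-2^{-n-1}b)$ for all $n$, and therefore on $(b/2,\infty)$.

For almost every $x\in(x_*,b/2)$, \eqref{mean} now reads $F(x,y)(\chi(x)-M)=0$ for almost every $y>b$. By the definition of $x_*$, $F(x,\cdot)$ is positive on a set of positive measure. Thus $\chi=M$ on $(x_*,\infty)$, and \eqref{gauge} gives $\tilde\kappa=\kappa$.

ii) Apply \eqref{green} with $\psi(x)=x$ on $(0,X)$ to both triples, and subtract. Since $2P\psi=\psi$ on $(0,X)$, we obtain
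\begin{equation}\label{gdiff}
\int_0^X(g-\tilde g)N=O(\Theta(X))
\end{equation}
for large $X$. As $(g-\tilde g)/B$ is locally bounded on $(b,\infty)$, \eqref{gdiff} holds for every $X>b$. With $X=X_1$, Lemma \ref{lem:decay} rules out a strict sign. Hence $g=\tilde g$ on $(0,X_1)$.

Let $h=(g-\tilde g)/B$ and $X_1<X'<X$. By \eqref{gdiff} and \eqref{decay},
\[
\int_{X_1}^{X'}hH=O(\mu\Theta(X))+O(\Theta(X'))=O(\Theta(X')).
\]
Proposition \ref{prop:complete} gives $g=\tilde g$, and Theorem \ref{th:main} completes the proof.
\end{proof}

\section{Reconstruction from measurements}\label{sec:rec}

\subsection{A convex regularization method}

Once the profiles are given, Problem \eqref{P} is linear in the measure $Q(\mathrm dx,\mathrm dy)=B(y)\kappa(\mathrm dx,y)\ud y$. Theorem \ref{th:main} therefore leads to a convex method.

Let $g$ be known. Fix constants $C_*,C_\kappa,\gamma$ and a function $B_*$ such that $(g,B_*)$ satisfies (A2) and (A3). Let $\mathcal D$ be the convex set of measures $\tilde B(y)\tilde\kappa(\mathrm dx,y)\ud y$ such that $B_*\le\tilde B\le C_*B_*$ and $\tilde\kappa$ is a symmetric probability kernel obeying the bound in (A1). We give $\mathcal D$ the vague topology of measures on $\{0<x<y\}$.

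Let $(c_j)_{j\ge1}$ be distinct speeds in a compact subinterval of $(0,\infty)$. For $j\le1/\eps$, we are given data such that
\[
|\lambda_j^\eps-\lambda_{c_j}|+\int|N_j^\eps-N_{c_j}|(1+B_*)\le\eps .
\]
Choose functions $(\psi_i)_{i\ge1}$ spanning a dense subspace of $C^1_c(0,\infty)$, with $\|\psi_i\|_\infty+\|g\psi_i'\|_\infty\le1$. Define the convex functional
\[
\mathcal J_\eps(\tilde Q)=\sum_{i,j\le1/\eps}2^{-i-j}\Big|\int(c_jg\psi_i'-\lambda_j^\eps\psi_i)N_j^\eps+\iint(m\psi_i(x)-\psi_i(y))N_j^\eps(y)\,\tilde Q(\mathrm dx,\mathrm dy)\Big| .
\]

\begin{theor}
Let $(g,B,\kappa)$ be admissible and satisfy (H), with $Q\in\mathcal D$. Then $\mathcal J_\eps$ has minimizers $Q_\eps$ in $\mathcal D$, and $Q_\eps\to Q$ as $\eps\to0$.
\end{theor}

\begin{proof}
The bound in (A1) and symmetry prevent mass from escaping to $x=0$ or $x=y$, locally uniformly in $y$. All the constraints pass to vague limits, so $\mathcal D$ is sequentially compact. Along a convergent sequence, the functions $\tilde B(m\tilde P\psi_i-\psi_i)/B_*$ are bounded, and they converge weak-$*$ in $L^\infty(b,\infty)$. Thus $\mathcal J_\eps$ is continuous and has minimizers. Moreover, $\mathcal J_\eps(Q_\eps)\le\mathcal J_\eps(Q)\le C\eps$.

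It follows that for any limit point $\tilde Q$ of $(Q_\eps)$, each pair $(\lambda_{c_j},N_{c_j})$ solves \eqref{P} in distributions with the coefficients $(g,\tilde B,\tilde\kappa)$. The right-hand side is then a function. Since $N_{c_j}>0$ on $(b,\infty)$, the last condition of (A1) holds for $y>b$, and the kernel is irrelevant for $y\le b$. The limit is therefore admissible, and Theorem \ref{th:main} gives $\tilde Q=Q$.
\end{proof}

\subsection{Finitely many speeds are not enough}

\begin{theor}\label{th:finite}
Let $(g,B,\kappa)$ be admissible. Suppose that $\kappa(\mathrm dx,y)\ge\eta\ud x$ on a nonempty open subset of $\{0<x<y,\ y>b\}$, for some $\eta>0$. For any speeds $c_1,\dots,c_p$, there is a continuum of different kernels $\tilde\kappa$ such that $(g,B,\tilde\kappa)$ is admissible and has the same solutions $(\lambda_{c_l},N_{c_l})$, $1\le l\le p$.
\end{theor}

\begin{proof}
Use as coordinates the sizes $x$ and $x'=y-x$ of the two daughters. Let $n=2p+2$. Choose a closed square $[\xi,\xi+nd]\times[\xi',\xi'+nd]$ in the open set, with disjoint projections on the two axes. For $(s,s')\in(0,d)^2$ and $0\le i,j<n$, put $x_i=\xi+s+id$ and $x_j'=\xi'+s'+jd$. Consider the linear system in the unknowns $z_{ij}$:
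\[
\sum_jz_{ij}N_{c_l}(x_i+x_j')=0\ \ (\forall i,l),\qquad\sum_iz_{ij}N_{c_l}(x_i+x_j')=0\ \ (\forall j,l),\qquad\sum_{i+j=k}z_{ij}=0\ \ (\forall k).
\]
It has $2np+2n-1<n^2$ equations, so it has a nonzero solution with $|z_{ij}|\le1$. To choose one measurably in $(s,s')$, take the first nonzero orthogonal projection of a basis vector on the solution space.

Set $z(x_i,x'_j)=z(x_j',x_i)=z_{ij}$, and $z=0$ elsewhere. Then $z$ is bounded, symmetric and not almost everywhere zero. Integrating the three families of equations gives, for almost every $x$ and $y$,
\[
\int z(x,y-x)N_{c_l}(y)\ud y=0,\qquad\int z(x,y-x)\ud x=0 .
\]
For small $|t|$, the kernel $\tilde\kappa(\mathrm dx,y)=\kappa(\mathrm dx,y)+t\,z(x,y-x)B(y)^{-1}\mathrm dx$ satisfies (A1), with a possibly larger $C_\kappa$. It leaves the right-hand side of \eqref{P} unchanged for each $N_{c_l}$. The uniqueness in Theorem \ref{th:direct} concludes the proof.
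\end{proof}

\subsection*{Discussion}

Under (H) and the lower bound of Theorem \ref{th:finite}, the answer is exact: a set of speeds in a compact interval of $(0,\infty)$ determines $(B,\kappa)$ if and only if it is infinite. The experiments must vary $c$ while $B$ and $\kappa$ stay fixed, which is a modeling assumption to be checked in each application. Our argument uses analytic continuation in $c$, and Proposition \ref{prop:complete} contains the injectivity of the Laplace transform as a special case. The problem should thus be expected to be severely ill-posed, and we prove no rate of convergence.

\section{Conclusion}

Steady profiles observed over a small range of growth speeds determine the division rate together with a general, size-dependent fragmentation kernel. They also determine the growth rate, in the sense of Theorem \ref{th:g}. The kernel no longer has to be known or assumed self-similar.

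Two questions remain open. For $m=2$, we do not know whether Assumption (H), or the restriction on $g-\tilde g$ in Theorem \ref{th:g}, can be removed altogether. Apart from the support condition in (H3), Assumption (H) enters only through Proposition \ref{prop:a}. Any other condition giving conclusion (a) of that proposition, or conclusion (c) with $b=0$, would therefore do as well. The second question is to find the modulus of stability.

\begin{thebibliography}{99}
\bibitem{AZ} A. Almeida Gomez and J. P. Zubelli, Recovering the fragmentation rate in the growth-fragmentation equation, arXiv:2402.10918.
\bibitem{Ben} C. Bennewitz, A proof of the local Borg--Marchenko theorem, \emph{Comm. Math. Phys.} 218 (2001).
\bibitem{BBM} D. M. Bortz, E. C. Byrne and I. Mirzaev, Inverse problems for a class of conditional probability measure-dependent evolution equations, arXiv:1510.01355.
\bibitem{BDE} T. Bourgeron, M. Doumic and M. Escobedo, Estimating the division rate of the growth-fragmentation equation with a self-similar kernel, \emph{Inverse Problems} 30 (2014).
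\bibitem{CDG} V. Calvez, M. Doumic and P. Gabriel, Self-similarity in a general aggregation-fragmentation problem. Application to fitness analysis, \emph{J. Math. Pures Appl.} 98 (2012).
\bibitem{DET1} M. Doumic, M. Escobedo and M. Tournus, Estimating the division rate and kernel in the fragmentation equation, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 35 (2018).
\bibitem{DET2} M. Doumic, M. Escobedo and M. Tournus, An inverse problem: recovering the fragmentation kernel from the short-time behaviour of the fragmentation equation, arXiv:2112.10423.
\bibitem{DG} M. Doumic and P. Gabriel, Eigenelements of a general aggregation-fragmentation model, \emph{Math. Models Methods Appl. Sci.} 20 (2010).
\bibitem{DH} M. Doumic and M. Hoffmann, Individual and population approaches for calibrating division rates in population dynamics: application to the bacterial cell cycle, arXiv:2108.13155.
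\bibitem{DHRR} M. Doumic, M. Hoffmann, P. Reynaud-Bouret and V. Rivoirard, Nonparametric estimation of the division rate of a size-structured population, \emph{SIAM J. Numer. Anal.} 50 (2012).
\bibitem{DPZ} M. Doumic, B. Perthame and J. P. Zubelli, Numerical solution of an inverse problem in size-structured population dynamics, \emph{Inverse Problems} 25 (2009).
\bibitem{DT} M. Doumic and L. M. Tine, A general inverse problem for the growth-fragmentation equation, arXiv:1110.4798.
\bibitem{HPRT} V. H. Hoang, T. M. Pham Ngoc, V. Rivoirard and V. C. Tran, Nonparametric estimation of the fragmentation kernel based on a PDE stationary distribution approximation, arXiv:1710.09172.
\bibitem{Kal} G. K. Kalisch, On similarity, reducing manifolds, and unitary equivalence of certain Volterra operators, \emph{Ann. of Math.} 66 (1957).
\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, Springer, 1966.
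\bibitem{MT} M. M. Malamud and \`E. R. Tsekanovskii, On Volterra operators in the scale $L_p[0,1]$, \emph{Math. USSR-Izv.} 11 (1977).
\bibitem{Nus} R. D. Nussbaum, Eigenvectors of nonlinear positive operators and the linear Krein--Rutman theorem, in \emph{Fixed Point Theory}, Lecture Notes in Math. 886, Springer, 1981.
\bibitem{PZ} B. Perthame and J. P. Zubelli, On the inverse problem for a size-structured population model, \emph{Inverse Problems} 23 (2007).
\bibitem{Simon} B. Simon, A new approach to inverse spectral theory, I. Fundamental formalism, \emph{Ann. of Math.} 150 (1999).
\end{thebibliography}
\end{document}
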